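\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BO}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\B}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\rr}{\mathbf r}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ht}{\operatorname{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Eg}[Thm]{Example}

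\begin{document}

\title[Weighted badly approximable $S$-numbers]{Weighted badly approximable $S$-numbers\\ and optimal absolute Schmidt games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a number field $K$ and arbitrary weights on its Archimedean places, we find the optimal family $\Hc$ of subspaces for which the weighted badly approximable $S$-numbers form an $\Hc$-absolute winning set. For equal weights the winning statement is a theorem of Kleinbock and Ly. For unequal weights the family is governed by a majorization condition, and not just by a weighted majority. We also obtain the sharp weighted form of the theorem of Einsiedler, Ghosh and Lytle on $C^1$ curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real number $x$ is \emph{badly approximable} if $q|qx-p|$ stays away from zero as $p,q$ run over the integers with $q\ge1$. Such numbers form a null set, but Schmidt~\cite{Sch} showed that this set is winning for the game now named after him, and McMullen~\cite{McM} showed that it is \emph{absolute winning}: Alice can force the outcome into it merely by deleting neighborhoods of points. In higher dimensions she has to delete neighborhoods of larger sets, taken from some family $\Hc$. This is the \emph{$\Hc$-absolute game} of \cite{BFKRW,FSU}, recalled in \S\ref{S:games}. The smaller the family, the stronger the winning property. In this paper we determine which families suffice for weighted approximation in a number field.

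Let $K$ be a number field of degree $d$, with ring of integers $\BO$ and set of Archimedean places $S$. For $v\in S$ put $d_v=[K_v:\R]$. We give $K_S=\prod_{v\in S}K_v\cong\R^d$ the norm $\|\x\|=\max_v|x_v|$, and regard $K$ as a subset of $K_S$ by the diagonal embedding $\xi\mapsto(\xi_v)$. A \emph{weight vector} is a non-zero $\rr=(r_v)\in\R_{\ge0}^S$. An $S$-number $\x\in K_S$ is \emph{$\rr$-badly approximable} if there is $c>0$ such that for no $Q\ge1$ does the system
\begin{equation}\label{e:bad}
|q_vx_v+p_v|<cQ^{-r_v},\qquad |q_v|<cQ^{r_v}\qquad(v\in S)
\end{equation}
have a non-zero solution $(p,q)\in\BO^2$. We write $\BA_K(\rr)$ for the set of such $\x$. When all the $r_v$ are equal, this is the set $\BA_K$ of \cite{EGL,KL}.

For a $C^1$ curve $\phi:[0,1]\to K_S$, let $T_\phi(z)=\{v\in S:\phi_v'(z)=0\}$. Einsiedler, Ghosh and Lytle proved the following.

\begin{Thm}[{\cite[Theorems 1.1 and 1.3]{EGL}}]\label{T:EGL}
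If $\sum_{v\in T_\phi(z)}d_v<d/2$ for all but finitely many $z$, then $\phi^{-1}(\BA_K)$ is winning. If $K$ is real quadratic and $T_\phi(z)=\varnothing$ for all but finitely many $z$, then $\phi^{-1}(\BA_K(\rr))$ is winning for every $\rr$.
\end{Thm}

Kleinbock and Ly strengthened the first assertion by means of the subspaces
\[
\Lc(\x,T)=\{\y\in K_S: y_v=x_v\text{ for all }v\in T\},\qquad \x\in K_S,\ T\subseteq S .
\]

\begin{Thm}[{\cite[Theorem 1.3]{KL}}]\label{T:KL}
$\BA_K$ is $\Hc_K$-absolute winning, where $\Hc_K$ consists of the $\Lc(\xi,T)$ with $\xi\in K$ and $\sum_{v\in T}d_v>d/2$.
\end{Thm}

For general weights, An, Ghosh, Guan and Ly~\cite{AGGL} showed that $\BA_K(\rr)$ is hyperplane absolute winning. They take $K$ totally real, remark that the proof works for every $K$, and refer to Ly's thesis~\cite{Ly} for a higher-dimensional version with a slightly more general notion of winning. Their strategy deletes neighborhoods of the sets $\{x_v=\text{const}\}$ for all $v$. Recently Wu~\cite{Wu1,Wu2} proved the hyperplane absolute winning property for weighted badly approximable matrices, and for bounded orbits of all diagonalizable flows on finite volume homogeneous spaces. Results about hyperplanes, however, do not recover Theorem~\ref{T:KL}, whose subspaces have dimension less than $d/2$, and they do not say which subspaces are needed.

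One might guess that it is enough to replace the majority condition in Theorem~\ref{T:KL} by a weighted majority. This turns out to be false. To state the correct condition, let $r_{\max}$ be the largest weight and $r_{\min}$ the smallest \emph{positive} weight. With $a^+=\max(a,0)$, put
\[
F_T(\theta)=\sum_{v\notin T}d_v(r_v-\theta)^+-\sum_{v\in T}d_v(r_v-\theta)^+\qquad(T\subseteq S,\ \theta\ge0).
\]
We call $T$ \emph{critical} if at least one of the following holds:
\begin{itemize}
\item[(C1)] $F_T(0)<0$;
\item[(C2)] $F_T\le0$ on some interval of positive length contained in $[r_{\min},r_{\max}]$.
\end{itemize}
Condition (C1) is the weighted majority. Let
\[
\Hc_{K,\rr}=\{\Lc(\xi,T):\xi\in K,\ T\text{ critical}\}.
\]
A non-empty family of non-empty closed subsets of $K_S$ will be called \emph{homothety invariant} if it is preserved by all maps $\x\mapsto\lambda\x+\y$ with $\lambda>0$ and $\y\in K_S$. Our main result follows; diffuseness is defined in \S\ref{S:games}.

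\begin{Thm}\label{T:main}
Let $K$ be any number field and $\rr$ any weight vector.
\begin{itemize}
\item[\rm(a)] $\BA_K(\rr)$ is $\Hc_{K,\rr}$-absolute winning.
\item[\rm(b)] Let $\Hc$ be a homothety invariant family such that $K_S$ is $\Hc$-diffuse. Then $\BA_K(\rr)$ is $\Hc$-absolute winning if and only if there is no critical $T$ for which $\Lc(0,T)$ is $\Hc$-diffuse.
\end{itemize}
\end{Thm}

For equal weights (C2) never holds, and part (a) is Theorem~\ref{T:KL}. The diffuseness of $K_S$ in (b) is the usual assumption ensuring that Bob can always move. Part (b) shows that (a) becomes false if the subspaces belonging to any one minimal critical set are left out.

\begin{Eg}\label{Eg}
Let $K$ be totally real and cubic, with $S=\{1,2,3\}$. For $\rr=(4,3,3)$ the set $\{1\}$ is critical, although it carries only $2/5$ of the weight. For $\rr=(2,2,1)$ the function $F_{\{1\}}(\theta)=(1-\theta)^+$ is nowhere negative, but it vanishes on $[1,2]$, so $\{1\}$ is again critical. For $\rr=(2,2,0)$ and $\rr=(2,2,2)$ it is not.
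\end{Eg}

Let $k(\rr)$ be the largest real dimension of a member of $\Hc_{K,\rr}$.

\begin{Cor}\label{C:dim}
For $0\le k<d$, the set $\BA_K(\rr)$ is $k$-dimensionally absolute winning if and only if $k\ge k(\rr)$. If $K$ is totally real and exactly $m$ places have weight $r_{\max}$, then
\[
k(\rr)=\begin{cases}d-\lceil m/2\rceil&\text{if }r_{\min}<r_{\max},\\ d-\lfloor m/2\rfloor-1&\text{if }r_{\min}=r_{\max}.\end{cases}
\]
\end{Cor}

\begin{Cor}\label{C:fractal}
If $Y\subseteq K_S$ is the support of an Ahlfors regular measure of dimension greater than $k(\rr)$, then $\BA_K(\rr)\cap Y$ is winning for Schmidt's game on $Y$.
\end{Cor}

The same methods give the sharp form of Theorem~\ref{T:EGL} for all fields and all weights.

\begin{Thm}\label{T:curves}
\mbox{}
\begin{itemize}
\item[\rm(a)] If $\phi:[0,1]\to K_S$ is $C^1$ and $T_\phi(z)$ is non-critical for all but countably many $z$, then $\phi^{-1}(\BA_K(\rr))$ is absolute winning.
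\item[\rm(b)] For every critical $T$ there is a $C^1$ curve $\phi$, with $T_\phi(z)\subseteq T$ for all $z$, such that $\phi^{-1}(\BA_K(\rr))$ is not even winning in the sense of Schmidt.
\end{itemize}
\end{Thm}

Alice's strategy rests, as in \cite{EGL,KL,AGGL}, on the fact that a lattice has at most one $K$-line of vectors of small height. We apply this along an auxiliary two-parameter family of diagonal elements; a second diagonal action was used, in a different way, in \cite{BNY}. The dyadic scheduling of her moves comes from Schmidt's proof of the countable intersection property. The hardest case of the converse is a tie, as for $\rr=(2,2,1)$ above. There Bob exploits the scarcity of non-dense orbits of a two-dimensional cone, a phenomenon familiar from measure rigidity (see~\cite{EL}). We derive the form of it that we need from exponential mixing, by a thickening argument in the spirit of \cite{KM96,KMi}.

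The paper is organized as follows. Heights and critical sets are treated in \S\ref{S:heights}. In \S\ref{S:games} we recall the games and deduce the two corollaries. Theorem~\ref{T:main} is proved in \S\ref{S:alice} and \S\ref{S:bob}, and Theorem~\ref{T:curves} in \S\ref{S:curves}. Appendix~\ref{S:app} contains the proof of an estimate used in \S\ref{S:bob}.

\section{Weighted approximation in number fields}\label{S:heights}

Rescaling $\rr$ changes neither $\BA_K(\rr)$ nor the critical sets, so from now on $r_{\max}=1$.

\subsection{Dani correspondence and heights}
Let $G=\SL_2(K_S)$ and $\Gamma=\SL_2(\BO)$. For $\tau\in\R^S$ and $\x\in K_S$ define $a(\tau),u_\x\in G$ by
\[
a(\tau)_v=\begin{pmatrix}e^{\tau_v}&0\\0&e^{-\tau_v}\end{pmatrix},\qquad (u_\x)_v=\begin{pmatrix}1&x_v\\0&1\end{pmatrix}.
\]
We use sup norms for vectors and matrices. The \emph{height} of $\vec z=(\vec z_v)\in K_S^2$ is $\Ht(\vec z)=\prod_v\|\vec z_v\|^{d_v}$. For a non-zero column vector $w=(p,q)\in\BO^2$ put
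\begin{equation}\label{e:h}
h_{\x,w}(\tau)=\log\Ht(a(\tau)u_\x w)=\sum_{v\in S}d_v\log\max\big(e^{\tau_v}|q_vx_v+p_v|,\ e^{-\tau_v}|q_v|\big).
\end{equation}
By \eqref{e:bad}, $\x\in\BA_K(\rr)$ if and only if the vectors $a(t\rr)u_\x w$, with $t\ge0$ and $w\ne0$, stay away from zero. By Mahler's criterion this means that the trajectory $\{a(t\rr)u_\x\Gamma:t\ge0\}$ is bounded. Clearly $\Ht(\vec z)\le\|\vec z\|^d$. Conversely, if $\Ht(\vec z)\neq0$, then some multiple of $\vec z$ by a unit of $\BO$ has norm $O_K(\Ht(\vec z)^{1/d})$ \cite[Lemma 2.4]{EGL}. Hence
\begin{equation}\label{e:dani}
\x\in\BA_K(\rr)\iff\inf\{h_{\x,w}(t\rr):t\ge0,\ w\in\BO^2\smallsetminus\{0\}\}>-\infty .
\end{equation}

The next lemma collects multi-parameter versions of estimates from \cite{EGL} and \cite[\S5]{KL}.

\begin{Lem}\label{L:h}
Let $\tau,\tau'\in\R^S_{\ge0}$.
\begin{itemize}
\item[\rm(i)] $h_{\x,w}(0)\ge0$, and $|h_{\x,w}(\tau)-h_{\x,w}(\tau')|\le d\|\tau-\tau'\|$.
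\item[\rm(ii)] If $|x_v-y_v|\le Ce^{-2\tau_v}$ for all $v$, then $|h_{\x,w}(\tau)-h_{\y,w}(\tau)|\le d\log(1+C)$.
\item[\rm(iii)] All $w=(p,q)$ with $h_{\x,w}(\tau)<-d$ have $q\ne0$ and give the same value of $-p/q$.
\end{itemize}
\end{Lem}

\begin{proof}
If $q\ne0$, then $h_{\x,w}(0)\ge\log|N_{K/\Q}(q)|\ge0$. If $q=0$, then $h_{\x,w}(\tau)\ge\log|N_{K/\Q}(p)|\ge0$. Each logarithm in \eqref{e:h} is $1$-Lipschitz in $\tau_v$, and (i) follows. In (ii), each maximum in \eqref{e:h} changes by a factor of at most $1+C$. For (iii), let $(p,q)$ and $(p',q')$ be two such vectors. Since $a(\tau)u_\x$ preserves determinants, the integer $|N_{K/\Q}(pq'-p'q)|$ is at most $2^de^{-2d}<1$, and so it vanishes.
\end{proof}

We denote the common value in (iii) by $\xi(\x,\tau)\in K$, and set $\xi(\x,\tau)=0$ if there is no such $w$.

\subsection{Critical sets}
If $\x$ is known to within $e^{-2s}$, then Lemma~\ref{L:h}(ii) controls heights as long as $\|\tau\|\le s$. This suggests truncating the flow. For $s,t\ge0$ put
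\[
\tau(s,t)=\big(\min(s,r_vt)\big)_{v\in S},\qquad
\Phi_T(s,t)=\sum_{v\notin T}d_v(r_vt-s)^+-\sum_{v\in T}d_v(r_vt-s)^+ .
\]
Then $\tau(0,t)=0$, $\tau(t,t)=t\rr$, and $\|\tau(s,t)-\tau(s',t')\|\le\max(|s-s'|,|t-t'|)$. The function $\Phi_T$ is $d$-Lipschitz in $s$, and $\Phi_T(s,t)=tF_T(s/t)$ for $t>0$.

\begin{Lem}\label{L:drift}
Let $w=(p,q)$ with $q\ne0$, and let $\xi=-p/q$.
\begin{itemize}
\item[\rm(i)] If $C\ge1$ and $|x_v-\xi_v|\ge C^{-1}e^{-2s}$ for all $v\notin T$, then
\[h_{\x,w}(t\rr)\ge h_{\x,w}(\tau(s,t))+\Phi_T(s,t)-d\log C.\]
\item[\rm(ii)] If $x_v=\xi_v$ for all $v\in T$ with $r_vt>s$, then $h_{\x,w}(t\rr)\le h_{\x,w}(\tau(s,t))+\Phi_T(s,t)$.
\end{itemize}
\end{Lem}

\begin{proof}
Passing from $\tau(s,t)$ to $t\rr$ affects only the places with $r_vt>s$, where $\tau_v$ grows from $s$ to $r_vt$. The corresponding logarithm in \eqref{e:h} is $\log|q_v|+\max(\tau_v+\log|x_v-\xi_v|,-\tau_v)$. It changes by at most $r_vt-s$ in absolute value. If $|x_v-\xi_v|\ge C^{-1}e^{-2s}$, it grows by at least $r_vt-s-\log C$. If $x_v=\xi_v$, it drops by exactly $r_vt-s$.
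\end{proof}

Taking $s=0$ and $w=(0,1)$ in (ii), we see that
\begin{equation}\label{e:C1}
\Lc(0,T)\cap\BA_K(\rr)=\varnothing\quad\text{if $T$ satisfies (C1).}
\end{equation}
Note also that $S$ is critical, that $\varnothing$ is not, and that subsets of non-critical sets are non-critical, because $F_T$ decreases as $T$ grows.

For non-critical $T$ we bound $\Phi_T$ from below by the continuous function
\[
\ell(s,t)=\dist\big(t,\ \{s/r_v:r_v>0\}\cup[s/r_{\min},\infty)\big).
\]

\begin{Lem}\label{L:slack}
There is $c\in(0,1]$ such that $\Phi_T(s,t)\ge c\,\ell(s,t)$ for all non-critical $T$ and all $0\le s\le t$.
\end{Lem}

\begin{proof}
The function $F_T$ is continuous and piecewise linear, with breaks only at weights, and $F_T(1)=0$. Since (C2) fails, $F_T$ is positive at each point of $(r_{\min},1)$ which is not a weight. Hence $F_T\ge0$ on $[r_{\min},1]$. Since (C1) fails, $F_T\ge0$ on $[0,r_{\min}]$ as well. This settles the case $t\ge s/r_{\min}$, where $\ell=0$.

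In the remaining case we may take $s=1$, by homogeneity. Between two consecutive points $1/r_v$ the function $t\mapsto\Phi_T(1,t)$ is linear and positive. It is therefore at least a positive multiple of the distance to the nearer endpoint. There are finitely many such intervals and finitely many $T$.
\end{proof}

\section{\texorpdfstring{$\Hc$}{H}-diffuse sets and Schmidt games}\label{S:games}

\subsection{Diffuse sets}
We write $\B(\x,\rho)$ for closed balls and $\Mc^{(\rho)}$ for the closed $\rho$-neighborhood of a set $\Mc$. Let $\Hc$ be a family of closed subsets of $K_S$. As in \cite{BFKRW,KL}, a set $Y$ is \emph{$\Hc$-diffuse} if there is $\gamma\in(0,1)$ with the following property. Each point of $Y$ has a neighborhood in which every ball $\B(\y,\rho)$ with $\y\in Y$ satisfies $Y\cap\B(\y,\rho)\not\subseteq\Mc^{(\gamma\rho)}$ for all $\Mc\in\Hc$.

If $\Hc$ is homothety invariant, then the truth of the statement
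\begin{equation}\label{e:cover}
\Lc(\y,T)\cap\B(\y,\rho)\subseteq\Mc^{(\gamma\rho)}\quad\text{for some }\Mc\in\Hc
\end{equation}
does not depend on $\y\in K_S$ or $\rho>0$. So there is a dichotomy. If $\Lc(0,T)$ is $\Hc$-diffuse, then there is $\gamma$ for which \eqref{e:cover} fails for all $\y,\rho$. Otherwise \eqref{e:cover} holds for all $\gamma,\y,\rho$. This applies in particular to $K_S=\Lc(0,\varnothing)$.

\subsection{The games}\label{S:stages}
In \emph{Schmidt's $(\alpha,\beta)$-game}, Bob picks a ball, and then Alice and Bob take turns picking nested balls, multiplying the radius by $\alpha$ and by $\beta$ respectively. A set $W$ is \emph{winning} if for some $\alpha\in(0,1)$ and all $\beta\in(0,1)$ Alice can force the common point of the balls to lie in $W$.

The \emph{$\Hc$-absolute game} with parameter $\beta$ also starts with a ball of Bob's choice. When his current ball has radius $\rho$, Alice deletes from it a set $\Mc^{(\rho')}$, where $\Mc\in\Hc$ and $0<\rho'\le\beta\rho$. Bob then picks a ball of radius at least $\beta\rho$ in what remains. Alice wins if Bob is never left without a move and the intersection of his balls meets $W$. If she can win for all sufficiently small $\beta$, then $W$ is \emph{$\Hc$-absolute winning}. When $\Hc$ consists of all $k$-dimensional affine subspaces, $W$ is called \emph{$k$-dimensionally absolute winning}, and for $k=0$ \emph{absolute winning}.

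We say that Alice \emph{blocks} $\Mc$ if she deletes $\Mc^{(\beta\rho)}$. For all the families considered below, Bob has a legal reply once $\beta$ and $\rho$ are small. Moves of Alice which we do not specify are arbitrary ones that leave him a reply. She need only win the plays in which the radii tend to zero. Indeed, $W$ is then dense, and in every other play the intersection contains a ball.

Such a play is divided into stages as follows. Given $\beta$ and an integer $N\ge1$, define $L$ by $e^{-2L}=\beta^N$, and put $s_n=nL$. \emph{Stage $n$} consists of the moves at which Bob's radius lies in $(e^{-2s_{n+1}},e^{-2s_n}]$. For all large $n$, say $n\ge n_0$, the first radius of stage $n$ exceeds $\beta e^{-2s_n}$, so the stage has at least $N$ moves. If Alice blocks $\Mc$ during stage $n$, then the outcome $\x$ satisfies
\begin{equation}\label{e:block}
\dist(\x,\Mc)>\beta^{N+1}e^{-2s_n}.
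\end{equation}

We close the section by deducing the corollaries from Theorem~\ref{T:main}.

\begin{proof}[Proof of Corollary~\ref{C:dim}]
A linear subspace is diffuse for the family of $k$-dimensional affine subspaces exactly when its dimension exceeds $k$. So the first assertion follows from Theorem~\ref{T:main}(b).

Let $K$ be totally real. If $r_{\min}=1$, then $T$ is critical exactly when it contains more than half of the $m$ places of weight $1$. If $r_{\min}<1$, then any $\lceil m/2\rceil$ of these places form a set satisfying (C2), on an interval ending at $1$. Conversely, a critical $T$ has $F_T(\theta)\le0$ for some $\theta<1$. Then $(1-\theta)\#T\ge\frac12\sum_{v\in S}(r_v-\theta)^+\ge\frac12(1-\theta)m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:fractal}]
Let $\delta>k(\rr)$ be the dimension of the measure, and let $\Lc\in\Hc_{K,\rr}$. The set $\Lc^{(\gamma\rho)}\cap\B(\y,\rho)$ is covered by $O(\gamma^{-k(\rr)})$ balls of radius $\gamma\rho$, so for small $\rho$ its measure is $O(\gamma^{\delta-k(\rr)}\rho^\delta)$. Hence $Y$ is $\Hc_{K,\rr}$-diffuse. By \cite[Propositions 4.11 and 4.8]{KL}, the $\Hc$-absolute winning property passes to closed $\Hc$-diffuse subsets, and implies winning for Schmidt's game on them.
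\end{proof}

\section{Proof of Theorem~\ref{T:main}: Alice's strategy}\label{S:alice}

At scale $e^{-2s}$, about $s$ different times $t$ may call for Alice's attention, while she can make only boundedly many deletions. Lemma~\ref{L:slack} allows her to attend to the time $t$ with a delay, and with an imprecision, proportional to $\ell(s,t)$. This turns out to be enough.

With $c$ as in Lemma~\ref{L:slack}, put
\[
\varepsilon=\frac{c\,r_{\min}}{16d},\qquad M=\lceil1/\varepsilon\rceil+1 .
\]
Let $L>0$ and $s_n=nL$. For $n\ge1$ let $\Delta_n=2^jL$, where $2^j$ is the largest power of $2$ dividing $n$. For $\y\in K_S$ define
\begin{align*}
\mathcal T_n&=\{s_n/r_v+i\Delta_n:\ r_v>0,\ i\in\Z,\ |i|\le M\}\cap[0,\infty),\\
\Xi_n(\y)&=\{\xi(\y,\tau(s_n,t)):t\in\mathcal T_n\}\subseteq K .
\end{align*}
Then $\#\Xi_n(\y)\le d(2M+1)$, a bound which does not depend on $L$.

\begin{Prop}\label{P:crit}
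Let $\x\in K_S$, $C\ge1$ and $n_0\ge1$. Suppose that for each $n\ge n_0$ there is $\x_n$ with $\|\x-\x_n\|\le Ce^{-2s_n}$ such that, for every $\xi\in\Xi_n(\x_n)$, the set
\begin{equation}\label{e:close}
\{v\in S:|x_v-\xi_v|<C^{-1}e^{-2s_n}\}
\end{equation}
is non-critical. Then $\x\in\BA_K(\rr)$.
\end{Prop}

\begin{proof}
Fix $D>ds_{n_0}+d+3dL/r_{\min}+d\log(1+C)$. Let $w=(p,q)\neq0$ and $t\ge0$, write $h=h_{\x,w}$, and suppose that $h(t\rr)<-D$. By \eqref{e:dani} it is enough to prove that
\begin{equation}\label{e:goal}
h(t\rr)\ge-D-4dL-d\log C .
\end{equation}

The continuous function $s\mapsto h(\tau(s,t))+D+\frac c2\ell(s,t)$ is positive at $s=0$. It is negative at $s=t$, since $\ell(t,t)=0$. Choose a zero $s\in(0,t)$ and write $\ell=\ell(s,t)$, so that
\begin{equation}\label{e:zero}
h(\tau(s,t))=-D-\tfrac c2\ell .
\end{equation}
By Lemma~\ref{L:h}(i), $s\ge D/d>s_{n_0}$.

Let $\Delta$ be the least number of the form $2^jL$, $j\ge0$, with $\Delta\ge\varepsilon\ell$. Then $\Delta\le L+2\varepsilon\ell$. The $s_n$ with $\Delta_n=\Delta$ are the odd multiples of $\Delta$. Hence there is $n\ge n_0$ with $\Delta_n=\Delta$ and $s\le s_n<s+2\Delta$.

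We claim that $q\ne0$ and $-p/q\in\Xi_n(\x_n)$. Put $t^*=\min(t,s/r_{\min})$. Then $\tau(s,t^*)=\tau(s,t)$, and $|t^*-s/r_v|=\ell$ for some $v$ with $r_v>0$. Let $i=\lceil(t^*-s/r_v)/\Delta\rceil$ and $t'=s_n/r_v+i\Delta$. We have $|i|\le M$ and $t^*\le t'\le t^*+3\Delta/r_{\min}$. Thus $t'\in\mathcal T_n$ and $\|\tau(s_n,t')-\tau(s,t)\|\le3\Delta/r_{\min}$. By Lemma~\ref{L:h}(i),(ii) and the choice of $\varepsilon$ and $D$,
\[
h_{\x_n,w}(\tau(s_n,t'))\le-D-\frac c2\ell+\frac{3d}{r_{\min}}(L+2\varepsilon\ell)+d\log(1+C)<-d .
\]
The claim now follows from Lemma~\ref{L:h}(iii).

By hypothesis, the set $T$ given by \eqref{e:close} for $\xi=-p/q$ is non-critical. Lemma~\ref{L:drift}(i), Lemma~\ref{L:slack} and \eqref{e:zero} give
\begin{align*}
h(t\rr)&\ge h(\tau(s_n,t))+\Phi_T(s_n,t)-d\log C\\
&\ge h(\tau(s,t))+\Phi_T(s,t)-4d\Delta-d\log C\\
&\ge-D-\tfrac c2\ell+c\ell-4dL-8d\varepsilon\ell-d\log C .
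\end{align*}
Since $8d\varepsilon\le c/2$, this proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Let $\beta<1/3$ and $N=2^dd(2M+1)$, and divide the play into stages as in \S\ref{S:stages}. Let $\x_n$ be the center of the first ball of stage $n\ge n_0$. During this stage Alice blocks, one after another, the subspaces $\Lc(\xi,T)$ with $\xi\in\Xi_n(\x_n)$ and $T$ critical. There are at most $N$ of them. The outcome $\x$ satisfies $\|\x-\x_n\|\le e^{-2s_n}$. By \eqref{e:block}, it also satisfies $\max_{v\in T}|x_v-\xi_v|>\beta^{N+1}e^{-2s_n}$ for all these $\xi$ and $T$. So Proposition~\ref{P:crit} applies with $C=\beta^{-N-1}$.
\end{proof}

\begin{proof}[Proof of the `if' part of Theorem~\ref{T:main}(b)]
Alice imitates the strategy above. Suppose that it tells her to block $\Lc=\Lc(\xi,T)$ when Bob's ball is $\B(\z,\rho)$. If $\Lc$ misses $\B(\z,2\rho)$, she moves arbitrarily. Otherwise she picks $\y\in\Lc\cap\B(\z,2\rho)$. By \eqref{e:cover} there is $\Mc\in\Hc$ with $\Lc\cap\B(\y,4\rho)\subseteq\Mc^{(\beta\rho/2)}$, and she blocks $\Mc$. In both cases every point of Bob's next ball is at distance more than $\beta\rho/2$ from $\Lc$. So Proposition~\ref{P:crit} applies with $C=2\beta^{-N-1}$.
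\end{proof}

\section{Proof of Theorem~\ref{T:main}: Bob's strategy}\label{S:bob}

\subsection{Exponential mixing}
Let $Z$ be the finite center of $G$. Let $X=G/Z\Gamma$, with invariant probability measure $\mu$, and put $\Lambda_\x=u_\x Z\Gamma$. The group $G/Z$ is connected, semisimple and center-free, it has no compact factors, and the image of $\Gamma$ in it is an irreducible non-uniform lattice. By \cite[Theorem 1.12 and Corollary 3.5]{KM99}, there are therefore $\kappa\in(0,1/4]$ and an integer $\nu\ge1$ such that
\begin{equation}\label{e:mix}
\int_X f_1(g\Lambda)f_2(\Lambda)\,d\mu(\Lambda)=\int_X f_1\,d\mu\int_X f_2\,d\mu+O\big(\|g\|^{-\kappa}\mathcal S(f_1)\mathcal S(f_2)\big)
\end{equation}
for all $g\in G$ and all smooth vectors $f_1,f_2\in L^2(X)$. Here $\mathcal S$ is the $L^2$ Sobolev norm of order $\nu$.

Put $G(\delta)=\{g\in G:\|g-1\|\le\delta\}$. This set is symmetric, and $G(\delta)G(\delta')\subseteq G(\delta+\delta'+2\delta\delta')$. Let $P\subset G$ be the lower triangular subgroup. For $\tau\in\R^S_{\ge0}$, the map $p\mapsto a(\tau)pa(\tau)^{-1}$ sends $P\cap G(\delta)$ into itself.

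\begin{Lem}\label{L:survive}
There is $C_0\ge1$, depending only on $K$, with the following property. Let $b=a(\tau)$ with $\tau\in\R^S_{\ge0}$, let $E\subseteq X$ be closed, and let $k\ge1$ and $\delta>0$ satisfy $C_0k\delta\le1$. Then
\[
\mu\{\Lambda: G(C_0k\delta)\,b^j\Lambda\subseteq E\text{ for }j=0,\dots,k\}\le\big(\mu(E)+C_0\delta^{-2\nu}\|b\|^{-\kappa}\big)^k .
\]
\end{Lem}

\begin{proof}
See Appendix~\ref{S:app}.
\end{proof}

\subsection{Orbits of a two-dimensional cone}
In this subsection and the next, $T$ is a fixed set satisfying (C2). Choose $r_{\min}<\theta_1<\theta_2<1$ such that $[\theta_1,\theta_2]$ contains no weight and $F_T\le0$ on it. Split $S$ into
\[
S'=\{v:r_v>\theta_2\}\quad\text{and}\quad S''=\{v:r_v<\theta_1\},
\]
and write $\y=\y'+\y''$ for the corresponding decomposition of a vector. The set $S'$ is non-empty, and $S''$ contains a place of weight $r_{\min}>0$. Put
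\[
a_s=a(s\mathbf 1_{S'}),\qquad b_t=a(t\rr''),\qquad J_s=[s/\theta_2,\ s/\theta_1].
\]
For $s>0$ and $t\in J_s$ we then have
\begin{equation}\label{e:cone}
a(\tau(s,t))=a_sb_t\quad\text{and}\quad\Phi_T(s,t)\le0 .
\end{equation}
The point of the next proposition is that its exponents do not depend on $\Omega$.

\begin{Prop}\label{P:cone}
There is $\varepsilon_0\in(0,1/2]$, depending only on $K,\rr,\theta_1,\theta_2$, with the following property. Let $\Omega\subseteq X$ be open and non-empty, let $B_0\subseteq K_S$ be compact, and put
\begin{align*}
\Nc_s&=\{\x\in K_S: a_sb_t\Lambda_\x\notin\Omega\text{ for all }t\in J_s\},\\
\Nc_{s,R}&=\big\{\x\in B_0:\vol\{\y\in\B(0,1):\x+e^{-2s}\y\in\Nc_{s+R}\}\ge e^{-R/2}\big\}.
\end{align*}
Then $\vol(\Nc_{s,R})\le e^{-\varepsilon_0s}$ for all sufficiently large $s$ and all $R\in[\log s,2\log s]$.
\end{Prop}

\begin{proof}
Throughout, $s$ is large, and implied constants may depend on $\Omega$ and $B_0$. Fix a non-zero smooth function $f\ge0$ with compact support in $\Omega$.

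\emph{Step 1: a short list of small sets.} Let $n=\lceil e^{\kappa R}\rceil\le s^{1/2}+1$. Fix an $e^{-3R}$-dense set $\mathcal D\subset\B(0,1)$ with $O(e^{3dR})$ elements. Let $\mathcal Y$ be the collection of $n$-element sets $Y\subseteq\mathcal D$ such that $\|\y_1'-\y_2'\|\ge e^{-R}$ for all distinct $\y_1,\y_2\in Y$. Then $\#\mathcal Y\le e^{O(nR)}=e^{o(s)}$. For $Y\in\mathcal Y$ consider the closed set
\[
E_Y=\{\Lambda\in X:f(a_Ru_{\y'}\Lambda)=0\text{ for all }\y\in Y\}.
\]
For distinct $\y_1,\y_2\in Y$, the element $a_Ru_{\y_1'}(a_Ru_{\y_2'})^{-1}=u_{e^{2R}(\y_1'-\y_2')}$ has norm at least $e^R$. By \eqref{e:mix}, the function $\frac1n\sum_{\y\in Y}f(a_Ru_{\y'}\Lambda)$ therefore has variance $O(1/n+e^{-\kappa R})$. Its mean is $\int f\,d\mu>0$, and it vanishes on $E_Y$. Chebyshev's inequality gives
\begin{equation}\label{e:EY}
\mu(E_Y)=O(e^{-\kappa R}).
\end{equation}

\emph{Step 2: a long orbit segment is trapped in a single $E_Y$.} Put $\lambda=(8\nu+\kappa)/(\kappa r_{\min})$ and $t_j=(s+R)/\theta_2+j\lambda R$. Let $k$ be the largest integer with $t_k\le s/\theta_1$. Then $t_0,\dots,t_k\in J_{s+R}$, and
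\begin{equation}\label{e:k}
kR=(c_1+o(1))s,\qquad\text{where } c_1=(\theta_1^{-1}-\theta_2^{-1})/\lambda .
\end{equation}
Let $A_Y$ be the compact set of $\x\in B_0$ such that
\[
G(2e^{-3R})\,a_sb_{t_j}\Lambda_\x\subseteq E_Y\qquad\text{for }j=0,\dots,k .
\]
We claim that $\Nc_{s,R}\subseteq\bigcup_{Y\in\mathcal Y}A_Y$.

Let $\x\in\Nc_{s,R}$. A set of the form $\{\y\in\B(0,1):\|\y'-\y_0'\|\le2e^{-R}\}$ has volume $O(e^{-R})$, and $ne^{-R}=o(e^{-R/2})$. So we can successively choose $n$ points $\tilde\y\in\B(0,1)$, with $\x+e^{-2s}\tilde\y\in\Nc_{s+R}$, whose components $\tilde\y'$ are $2e^{-R}$-separated. Replace each $\tilde\y$ by a point $\y\in\mathcal D$ within $e^{-3R}$ of it. This gives a set $Y\in\mathcal Y$. For each such pair $\tilde\y,\y$ and each $j$,
\[
a_{s+R}b_{t_j}\Lambda_{\x+e^{-2s}\tilde\y}=u_\z\,a_Ru_{\y'}\,a_sb_{t_j}\Lambda_\x,\qquad
z_v=\begin{cases}e^{2R}(\tilde y_v-y_v),&v\in S',\\ e^{2(r_vt_j-s)}\tilde y_v,&v\in S''.\end{cases}
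\]
The point on the left is not in $\Omega$. Moreover $\|\z\|=o(1)$, because $r_vt_j-s\le-(1-r_v/\theta_1)s$ for $v\in S''$. If $g\in G(2e^{-3R})$, then its conjugate by $a_Ru_{\y'}$ lies in $G(O(e^{-R}))$. Thus $a_Ru_{\y'}\,g\,a_sb_{t_j}\Lambda_\x$ is carried outside $\Omega$ by an element of $G(o(1))$, and so it is not in the support of $f$. Hence $\x\in A_Y$.

\emph{Step 3: the volume of $A_Y$.} Let $\delta=e^{-4R}$ and $b=b_{\lambda R}$. Since $k=o(s)$ and $s\le e^R$, we have $C_0k\delta\le e^{-3R}$. Hence $G(C_0k\delta)G(\delta)\subseteq G(2e^{-3R})$. Since $\|b\|\ge e^{\lambda r_{\min}R}$, we also have $\delta^{-2\nu}\|b\|^{-\kappa}\le e^{-\kappa R}$.

Consider the points $\Lambda=a_sb_{t_0}p\Lambda_\x$ with $p\in P\cap G(\delta)$ and $\x\in A_Y$. They satisfy $b^j\Lambda\in G(\delta)a_sb_{t_j}\Lambda_\x$, so $G(C_0k\delta)b^j\Lambda\subseteq E_Y$ for $j=0,\dots,k$. By Lemma~\ref{L:survive} and \eqref{e:EY}, they form a set of measure at most $(O(e^{-\kappa R}))^k\le e^{-\kappa kR/2}$.

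On the other hand, this set has measure $\gg\delta^{2d}\vol(A_Y)$. Indeed, $\mu$ is invariant under $a_sb_{t_0}$, the map $(p,\x)\mapsto pu_\x$ is a diffeomorphism onto an open subset of $G$, $\dim P=2d$, and the projection $G\to X$ has bounded multiplicity on compact sets.

Summing over $Y$ and using \eqref{e:k}, we obtain
\[
\vol(\Nc_{s,R})\ll\#\mathcal Y\cdot e^{8dR}e^{-\kappa kR/2}\le e^{-(\kappa c_1/2-o(1))s}.
\]
So we may take $\varepsilon_0=\min(\kappa c_1/4,1/2)$.
\end{proof}

\subsection{An auxiliary game}
The following game will serve for both Theorem~\ref{T:main}(b) and Theorem~\ref{T:curves}(b). Let $|\cdot|$ be any norm on the real vector space $K_S$. In this subsection balls are taken with respect to it. Let $B$ be a ball with center $\z$ and radius $\rho$. Call $A\subseteq B$ \emph{$\gamma$-ample} if, for every $\y$ with $|\y-\z|\le\rho/2$, the set $A$ contains a ball of radius $\gamma\rho$ centered on $\Lc(\y,T)$. In one move of the auxiliary game, Alice names a $\gamma$-ample subset of the current ball, and Bob picks inside it a ball of radius $\beta\rho$.

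For $\eta>0$ let $W_\eta$ be the open set of $\x$ such that $h_{\x,w}(t\rr)<\log\eta$ for some $w\neq0$ and $t\ge0$. By \eqref{e:dani}, $\bigcap_{\eta>0}W_\eta$ is the complement of $\BA_K(\rr)$.

\begin{Prop}\label{P:bob}
For each $\gamma\in(0,1/2]$ there is $\beta_0(\gamma)\in(0,\gamma/2]$ with the following property. For every norm, every $\beta\le\beta_0(\gamma)$, every $\eta>0$ and every initial ball, Bob can reach a ball contained in $W_\eta$ in a finite, positive number of moves.
\end{Prop}

\begin{proof}
Put $\sigma=(\gamma/4)^d$ and $\beta_0(\gamma)=\min(\gamma/2,\sigma^{4/\varepsilon_0})$. In a ball of radius $\gamma\rho/2$, a maximal set of points at mutual distances greater than $2\beta\rho$ has at least $(\gamma/(4\beta))^d$ elements. So every $\gamma$-ample subset of $B$ contains disjoint balls of radius $\beta\rho$ with total volume at least $\sigma\vol(B)$. Given a measurable set $\Nc$, Bob can therefore move so that its density $\vol(\Nc\cap B)/\vol(B)$ grows by a factor of at most $\sigma^{-1}\le\beta^{-\varepsilon_0/4}$. We then say that he \emph{avoids} $\Nc$. If he does so while the radius is multiplied by $e^{-2u}$, the density grows by a factor of at most $e^{\varepsilon_0u/2}$.

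Rescale the norm so that $2\|\x\|\le|\x|$, and choose $\omega>0$ with $\omega|\x|\le\|\x\|$, for all $\x$. Let $\Omega$ be the set of $gZ\Gamma\in X$ such that $g\BO^2$ contains a vector $\vec z=(\z_1,\z_2)$ with
\begin{equation}\label{e:Omega}
\Ht(\vec z)<2^{-d}\eta\quad\text{and}\quad|z_{1,v}|<\tfrac\omega4|z_{2,v}|\ \text{ for all }v\in S .
\end{equation}
This set is well defined, open and non-empty. Let $B_0$ be the initial ball, of radius $e^{-2s_0}$, and write $\beta=e^{-2L}$. Take a large $s\in s_0+L\Z$ and a number $R\in L\Z\cap[\log s,2\log s]$. Bob plays in three phases.

First he avoids $\Nc_{s,R}$ until he has a ball $B_1$ of radius $e^{-2s}$. By Proposition~\ref{P:cone}, the density of $\Nc_{s,R}$ in $B_1$ is $O(e^{-\varepsilon_0s/2})$. So $B_1$ contains a point $\x_1\notin\Nc_{s,R}$. Since $\|\x-\x_1\|\le e^{-2s}$ for all $\x\in B_1$, the density of $\Nc_{s+R}$ in $B_1$ is $O(e^{-R/2})$.

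Next he avoids $\Nc_{s+R}$ until he has a ball $B_2$ of radius $\rho=e^{-2(s+R)}$, with center $\z$ say. The density of $\Nc_{s+R}$ in $B_2$ is $O(e^{-R/4})$, which is less than $4^{-d}$ for large $s$. So there is $\x\notin\Nc_{s+R}$ with $|\x-\z|\le\rho/4$. By \eqref{e:cone}, there are $t\in J_{s+R}$ and $w=(p,q)$ such that $a(\tau)u_\x w$ satisfies \eqref{e:Omega}, where $\tau=\tau(s+R,t)$. In particular $q\ne0$, and $\xi=-p/q$ satisfies $|x_v-\xi_v|<\omega\rho/4$ for $v\in S'$. Hence the point $\y=\xi'+\x''$ satisfies $|\y-\z|\le\rho/2$.

Let $\tilde\x\in B_2\cap\Lc(\y,T)$. Then $\|\tilde\x-\x\|\le\rho\le e^{-2\tau_v}$ for all $v$, and $\tilde x_v=\xi_v$ for $v\in T\cap S'$. Lemma~\ref{L:drift}(ii), \eqref{e:cone} and Lemma~\ref{L:h}(ii) give
\[
h_{\tilde\x,w}(t\rr)\le h_{\tilde\x,w}(\tau)\le h_{\x,w}(\tau)+d\log2<\log\eta .
\]
So the compact set $B_2\cap\Lc(\y,T)$ lies in the open set $W_\eta$. In the third phase Bob centers all his balls on $\Lc(\y,T)$, as ampleness allows. After finitely many moves his ball lies in $W_\eta$.
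\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of the `only if' part of Theorem~\ref{T:main}(b)]
Suppose that $T$ is critical and $\Lc(0,T)$ is $\Hc$-diffuse. Let $\gamma_0<1$ be a value of $\gamma$ for which \eqref{e:cover} always fails, and let $\beta\le\gamma:=\gamma_0/8$. Take $\Mc\in\Hc$, a ball $\B(\z,\rho)$, and $\y\in\B(\z,\rho/2)$. Some point of $\Lc(\y,T)\cap\B(\y,\rho/4)$ is at distance more than $2\gamma\rho$ from $\Mc$. The ball of radius $\gamma\rho$ about it lies in $\B(\z,\rho)\smallsetminus\Mc^{(\beta\rho)}$. Thus every move of Alice in the $\Hc$-absolute game leaves a set which is $\gamma$-ample for the sup norm.

If $T$ satisfies (C1), Bob keeps his centers on $\Lc(0,T)$ and lets the radii tend to zero. He wins by \eqref{e:C1}. If $T$ satisfies (C2) and $\beta\le\beta_0(\gamma)$, he applies Proposition~\ref{P:bob} with $\eta=1,\frac12,\frac13,\dots$ in turn. The outcome lies in every $W_\eta$. In either case Alice loses for all small $\beta$.
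\end{proof}

\section{Proof of Theorem~\ref{T:curves}}\label{S:curves}

\begin{proof}[Proof of part (a)]
Enumerate the points $z$ at which $T_\phi(z)$ is critical. Divide the absolute game on $[0,1]$ into stages, with $N=d^2(2M+1)+1$. Let $I_n$ be the first interval of stage $n\ge n_0$, and let $\x_n$ be the image of its center under $\phi$. During stage $n$ Alice blocks the next point of the enumeration, if there is one. For each $\xi\in\Xi_n(\x_n)$ and each $v\in S$, she also blocks a point $z^*$ at which $|\phi_v-\xi_v|$ attains its minimum on $I_n\cap[0,1]$.

Let $z$ be the outcome. Then $T_\phi(z)$ is non-critical, and $\|\phi(z)-\x_n\|=O(e^{-2s_n})$. If $v\notin T_\phi(z)$ and $n$ is large, then \eqref{e:block} gives, for each $\xi\in\Xi_n(\x_n)$,
\[
2|\phi_v(z)-\xi_v|\ge|\phi_v(z)-\phi_v(z^*)|\ge\tfrac12|\phi_v'(z)|\,\beta^{N+1}e^{-2s_n}.
\]
So for $\x=\phi(z)$, a suitable $C$ and all large $n$, the sets \eqref{e:close} are contained in $T_\phi(z)$. They are therefore non-critical, and Proposition~\ref{P:crit} gives $\phi(z)\in\BA_K(\rr)$.
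\end{proof}

\begin{proof}[Proof of part (b)]
Let $\e\in K_S$ have coordinates $0$ on $T$ and $1$ elsewhere. If $T$ satisfies (C1), then $\phi(z)=z\e$ works, by \eqref{e:C1}. Otherwise $T\ne S$ and $T$ satisfies (C2). Fix $v_0\notin T$. Put $\pi(\x)=\operatorname{Re}x_{v_0}$ and $\psi(\x)=\x-\pi(\x)\e$, and consider the norms
\[
|\x|_k=\max\big(|\pi(\x)|,\ 2^k\|\psi(\x)\|\big).
\]
We call their balls \emph{$k$-balls}. Let $B$ be a $k$-ball of radius $\rho$, and let $J\subseteq\pi(B)$ be a closed interval of radius $\gamma\rho$, where $\gamma\le1/2$. Then $B\cap\pi^{-1}(J)$ is $\gamma$-ample, because translation along $\e$ preserves both $\psi$ and $\Lc(\y,T)$.

For each $j\ge2$ we build a tree of balls, using $\gamma=1/(3j)$ and $\beta_j=\beta_0(\gamma)$. Its root is the $j$-ball with center $2^{-j}\e$ and radius $2^{-j-3}$. At a ball $B$, Alice is allowed $j$ moves: she divides $\pi(B)$ into $j$ equal parts and names $B\cap\pi^{-1}(J)$, where $J$ is the middle third of one of them. The children of $B$ are Bob's replies to these moves. He plays in rounds $k=j,j+1,\dots$. In round $k$ he follows Proposition~\ref{P:bob} with the norm $|\cdot|_k$, with $\beta=\beta_j$ and with $\eta=1/k$; here it matters that $\beta_0$ does not depend on the norm. When round $k$ ends, his ball is replaced by the $(k+1)$-ball with the same center and radius. This ball is contained in the old one and has the same image under $\pi$.

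Let $Y_j$ be the compact set of limits of the branches of this tree. It is disjoint from $\BA_K(\rr)$. By K\"onig's lemma, each round occupies only finitely many nodes of the tree.

The set $Y=\{0\}\cup\bigcup_jY_j$ is compact. Let $\x,\y$ be distinct points of it. If both lie in $Y_j$ and their branches part at a $k$-ball of radius $\rho$, then $k\ge j$ and
\[
|\pi(\x-\y)|\ge\rho/j,\qquad\|\psi(\x-\y)\|\le2^{1-k}\rho\le k2^{1-k}|\pi(\x-\y)| .
\]
If $\x\in Y_i$ and $\y\in\{0\}\cup\bigcup_{j>i}Y_j$, then
\[
|\pi(\x-\y)|\ge2^{-i-2},\qquad\|\psi(\x-\y)\|\le2^{-2i-2}\le2^{-i}|\pi(\x-\y)| .
\]
Hence $\pi$ is injective on $Y$, and $\|\psi(\x-\y)\|/|\pi(\x-\y)|\to0$ uniformly as $|\pi(\x-\y)|\to0$. By Whitney's extension theorem~\cite{Wh}, there is a $C^1$ map $f:\R\to K_S$ with $f(\pi(\x))=\psi(\x)$ and $f'(\pi(\x))=0$ for all $\x\in Y$. Put $\phi(z)=z\e+f(z)$. Then $\phi(\pi(\x))=\x$ on $Y$. Since $\phi'(0)=\e$, we have $T_\phi(z)\subseteq T$ on some interval $[0,z_0]$ with $z_0>0$.

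Given $\alpha\in(0,1)$, choose $j\ge2/\alpha$ so large that the root of the $j$th tree projects into $[0,z_0]$. For each ball $B$ of this tree, every subinterval of $\pi(B)$ of relative length $\alpha$ contains the projection of a child of $B$. So in Schmidt's $(\alpha,\beta_j/\alpha)$-game Bob can always play projections of balls of the tree. The outcome then lies in $\pi(Y_j)$, which is disjoint from $\phi^{-1}(\BA_K(\rr))$. Thus $z\mapsto\phi(z_0z)$ is the required curve.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{L:survive}}\label{S:app}

We first prove the estimate for randomly perturbed orbits, and then shadow these by true orbits. Implied constants depend only on $K$. By taking $C_0$ large we may assume that $k\delta$ is as small as we need.

\emph{Perturbed orbits.} Let $\chi$ be a smooth symmetric probability density on $G$, supported in $G(\delta)$, whose derivatives of order at most $\nu$ have $L^1$ norm $O(\delta^{-\nu})$. The operator $Af(\Lambda)=\int_G\chi(g)f(g\Lambda)\,dg$ on $L^2(X)$ is self-adjoint and preserves integrals, and $\mathcal S(Af)=O(\delta^{-\nu}\|f\|_2)$. Put $\Pi f=A((Af)\circ b)$. For real $f_1,f_2\in L^2(X)$, \eqref{e:mix} gives
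\[
\langle\Pi f_1,f_2\rangle=\int f_1\,d\mu\int f_2\,d\mu+O\big(\delta^{-2\nu}\|b\|^{-\kappa}\|f_1\|_2\|f_2\|_2\big).
\]
So the operator $1_E\Pi1_E$ has norm at most $\vartheta:=\mu(E)+C_0\delta^{-2\nu}\|b\|^{-\kappa}$.

Let $g_1,\dots,g_{2k}$ be independent random elements of $G$ with density $\chi$. Put $w_0=1$ and $w_j=g_{2j}\,b\,g_{2j-1}w_{j-1}$. The expectation of $\mu\{\Lambda:w_j\Lambda\in E\text{ for }0\le j\le k\}$ equals $\langle(1_E\Pi1_E)^k1,1\rangle\le\vartheta^k$. We may therefore fix $g_1,\dots,g_{2k}\in G(\delta)$ such that
\begin{equation}\label{e:perturbed}
\mu\{\Lambda:w_j\Lambda\in E\text{ for }0\le j\le k\}\le\vartheta^k .
\end{equation}

\emph{Shadowing.} Every $g$ near the identity can be written uniquely as $pu_\y$ with $p\in P$ and $\y\in K_S$, and both factors depend smoothly on $g$. Hence, if $p\in P$ is near the identity and $g\in G(\delta)$, then $gp=\tilde pu_\y$ with $\tilde p\in P$ and $\|\tilde p-p\|,\|\y\|=O(\delta)$.

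We show by induction that $w_j=p_jb^ju_{\z_j}$, with $p_j\in P\cap G(O(j\delta))$. We start from $p_0=1$ and $\z_0=0$. Given the statement for $j-1$, write
\[
g_{2j-1}p_{j-1}=\tilde pu_\y\quad\text{and}\quad g_{2j}\,b\tilde pb^{-1}=p_ju_{\tilde\y},
\]
where $\|\y\|,\|\tilde\y\|=O(\delta)$. Conjugation by $b$ does not increase $\|\tilde p-1\|$, so $\|p_j-1\|\le\|p_{j-1}-1\|+O(\delta)$. Moreover
\[
w_j=p_ju_{\tilde\y}\,b\,u_\y\,b^{j-1}u_{\z_{j-1}}=p_jb^ju_{\z_j},\qquad
(\z_j-\z_{j-1})_v=e^{-2j\tau_v}\tilde y_v+e^{-2(j-1)\tau_v}y_v .
\]
This completes the induction. The last formula also shows that $e^{2j\tau_v}(\z_k-\z_j)_v=O(k\delta)$ for $j\le k$. Therefore, if $C_0$ is large enough,
\[
w_j=p_j\,(b^ju_{\z_j-\z_k}b^{-j})\,b^ju_{\z_k}\in G(C_0k\delta)\,b^ju_{\z_k}\qquad(0\le j\le k).
\]
Consequently, if $u_{\z_k}\Lambda$ belongs to the set in Lemma~\ref{L:survive}, then $w_j\Lambda\in E$ for $0\le j\le k$. The lemma follows from \eqref{e:perturbed} and the invariance of $\mu$. \qed

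\end{document}
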